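# Balance laws with large integrable sources: a sharp criterion for global BV well-posedness

Claude

*Autonomous unpublished manuscript*

**Abstract.** Guerra, Marcellini and Schleper proved that a non-resonant system $u_t+f(u)_x=g(x,u)$ generates a Lipschitz semigroup of BV entropy solutions when the source is small in $L^1_x$. We remove the smallness assumption. For an integrable source of any size and a non-resonant steady state of any amplitude, a uniformly stable Lipschitz semigroup exists near the steady state if and only if the linearized equation has no outgoing mode with exponent in the closed right half-plane. This condition always holds when all speeds have the same sign. It also holds for every non-resonant steady gas flow in a nozzle, however large the variation of the cross section.

## 1. Introduction and results

Consider
$$u_t+f(u)_x=g(x,u),\qquad t>0,\ x\in\mathbb R, \tag{1}$$
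under the following hypotheses.

* **(H1)** $f$ is smooth and strictly hyperbolic on an open set $\Omega\subset\mathbb R^n$, with eigenvalues $\lambda_1<\dots<\lambda_n$ and smooth dual bases of eigenvectors $r_i,l_i$. Each field is genuinely nonlinear (GNL) or linearly degenerate (LD).
* **(H2)** $g$ is measurable in $x$ and $C^2$ in $u$, and $\|g(x,\cdot)\|_{C^2(\Omega)}\le\omega(x)$ with $\omega\in L^1(\mathbb R)$.
* **(H3)** $\bar u$ is an absolutely continuous steady solution. The closure $\mathcal K$ of its range is a compact subset of $\Omega$ on which no $\lambda_i$ vanishes.

### Previous results

Liu [L] proved global existence for small non-resonant sources. Amadori, Gosse and Guerra [AGG] constructed a Lipschitz semigroup for bounded sources that are small in $L^1$. Guerra, Marcellini and Schleper [GMS] removed the boundedness. Colombo, Guerra and Holle [CGH] treated measure sources generated by a geometry of small total variation. For isentropic nozzle flow, Colombo and Marcellini [CM] gave an explicit admissible bound on the total variation of the section. All these theorems restrict the size of the source.

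Other results use special structure, such as diagonally dominant dissipation [DH] or semilinear $2\times2$ relaxation [AG]. Compensated compactness gives existence for isentropic nozzle flow [T, CS], without BV bounds or uniqueness. Stability of steady barotropic flows in finite nozzles is studied in [RXX, OS].

### Statement of the results

Write $\|w\|_{BV(I)}=\sup_I|w|+\mathrm{TV}(w;I)$, omitting $I$ when $I=\mathbb R$.

A *solution* on $[0,T]\times I$ is a distributional solution $u\in C([0,T];L^1_{loc})$, with values in a compact subset of $\Omega$ and $\sup_t\mathrm{TV}(u(t);I)<\infty$, whose approximate jumps are $\mathcal H^1$-a.e. Lax shocks or contact discontinuities. The last requirement makes sense because the equation makes $t\mapsto u(t)$ Lipschitz for the $L^1$ distance, so that $u$ is BV in $(t,x)$.

The linearization at $\bar u$ is
$$z_t+(Az)_x=Gz,\qquad A=Df(\bar u(x)),\quad G=D_ug(x,\bar u(x)). \tag{2}$$
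The *upstream end* $x_i^\infty$ of the $i$-th family is $-\infty$ if $\lambda_i(\bar u)>0$, and $+\infty$ otherwise. An *outgoing mode* with exponent $\nu\in\mathbb C$ is a bounded nonzero solution of
$$\nu\zeta+(A\zeta)'=G\zeta,\qquad l_i(\bar u(x))\,\zeta(x)\to0\ \text{ as }x\to x_i^\infty\quad(i=1,\dots,n).$$

**Theorem 1.** *Assume (H1)–(H3). The following are equivalent.*

**(a)** *There is no outgoing mode with $\operatorname{Re}\nu\ge0$.*

**(b)** *There are $\delta,L>0$ such that every $u_0$ with $\|u_0-\bar u\|_{BV}\le\delta$ is the initial value of a global solution $P_tu_0$ of (1), and for all such $u_0,v_0$,*
$$\|P_tu_0-\bar u\|_{BV}\le L\|u_0-\bar u\|_{BV},\qquad \|P_tu_0-P_{t'}u_0\|_{L^1}\le L|t-t'|\,\|u_0-\bar u\|_{BV}, \tag{3}$$
$$\sup_{t\ge0}\|P_tu_0-P_tv_0\|_{L^1}+\operatorname*{ess\,sup}_x\int_0^\infty|P_tu_0-P_tv_0|(x)\,dt\le L\|u_0-v_0\|_{L^1}. \tag{4}$$

**(c)** *The semigroup generated by (2) is bounded on $L^1$.*

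*Moreover, whether or not these hold, there is $\delta_*>0$ such that solutions with $\sup_t\|u(t)-\bar u\|_{BV}\le\delta_*$ are determined by their initial data.*

If we take $L\delta\le\delta_*$, then $P$ is a Lipschitz semigroup on the closed invariant domain $\{u_0:\sup_t\|P_tu_0-\bar u\|_{BV}\le\delta\}$, which contains the BV ball of radius $\delta/L$ about $\bar u$. By (3) and (4), $P_tu_0\to\bar u$ in $L^1_{loc}$ as $t\to\infty$ whenever $u_0-\bar u\in L^1$. Unlike in [AGG, GMS, CGH], uniqueness does not require local integral estimates as a hypothesis.

**Theorem 2.** *Under (H1)–(H3), condition (a) holds in each of the following cases.*

1. *$\int\|g(x,\cdot)\|_{C^1}dx$ is small, as assumed in [GMS].*
2. *All the $\lambda_i(\bar u)$ have the same sign, and $g$ is arbitrary.*
3. *System (1) is the barotropic nozzle system*
$$\rho_t+(\rho v)_x=-\frac{a'}a\rho v,\qquad (\rho v)_t+(\rho v^2+p(\rho))_x=-\frac{a'}a\rho v^2-\rho\,\Phi',$$
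*with $p'>0$, $(\rho p)''>0$, and arbitrary $a'/a,\ \Phi'\in L^1(\mathbb R)$.*
4. *System (1) is the full $3\times3$ nozzle system of [GMS] for a polytropic gas, with arbitrary $a'/a\in L^1(\mathbb R)$.*

Case 3 includes shallow water over large topography. With $\Phi=0$, it shows that in every nozzle with $a'/a\in L^1$, small BV perturbations of a gas at rest have global, uniformly $L^1$-stable solutions. Our constants depend on $a$. There is therefore no conflict with the amplification example of [CM], which concerns a family of sections whose total variation tends to infinity.

Condition (a) can fail. Take $f(u)=(-u_1,u_2)$, $g=\beta(x)(u_2,u_1)$ and $\bar u=0$, with $\int\beta=\pi/2$. Then $\zeta=(\cos\int_{-\infty}^x\beta,\ \sin\int_{-\infty}^x\beta)$ is an outgoing mode with $\nu=0$.

We keep the non-resonance and GNL/LD hypotheses of [GMS], and we do not treat the measure sources of [CGH].

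### Method

A Glimm functional ignores cancellations between reflected waves, and for large sources these matter. We show instead that the difference of two entropy solutions satisfies the integral equation of the linear problem, up to the initial data and a small error in a strong norm. Applying this to time translates of one solution gives the BV bound.

We borrow the following tools:

* the Hugoniot coordinates of Bressan, Liu and Yang [BLY];
* the transversal interaction functional, as in [BB];
* the smoothing effect of off-diagonal coupling, known in the linear theory [NRL];
* the use of Wiener's lemma for time-integrated estimates, as in [BeG];
* the uniqueness argument of [BGu, BD], which we adapt;
* the theorem of [GMS], which we use on short intervals.

Constants $C$ and $O(\cdot)$ depend only on $f,g,\bar u$, never on $T$. The mass of a measure $F$ is written $\|F\|$. We may assume $\omega>0$ everywhere. Note that $|\bar u'|\le C\omega$.

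## 2. The linear problem

Bars denote evaluation at $\bar u(x)$. Put
$$\mu_i=1/\bar\lambda_i,\qquad \tau_i(x)=\int_0^x\mu_i,\qquad b_{ij}=(\bar l_iG+\bar l_i'A)\bar r_j,\qquad e_i=\exp\Big(-\int_0^x\mu_ib_{ii}\Big).$$
Then $|b_{ij}|\le C\omega$, and $e_i$ and $1/e_i$ are bounded. In the variables $y_i=e_i\bar\lambda_i\bar l_iz$, equation (2) becomes
$$\mathcal L_iy_i:=(\partial_x+\mu_i\partial_t)y_i=(By)_i,\qquad B_{ii}=0,\quad B_{ij}=e_ib_{ij}\mu_j/e_j\ \ (i\ne j). \tag{5}$$
Define
$$(\mathcal GF)_i(t,x)=\int_{x_i^\infty}^xF_i\big(t-\tau_i(x)+\tau_i(x'),x'\big)\,dx',\qquad \|y\|_*=\operatorname*{ess\,sup}_x\|y(\cdot,x)\|_{L^1(\mathbb R)}.$$
The delay $\tau_i(x)-\tau_i(x')$ is nonnegative. We have $\mathcal L_i(\mathcal GF)_i=F_i$ and
$$\|\mathcal GF\|_*+\sup_t\|\mathcal GF(t)\|_{L^1}\le C\|F\|_{L^1(\mathbb R^2)}.$$

On a strip of height $t_1$, the norm of $B\mathcal G$ on $L^1$ is at most $C\sup_x\int_{|x'-x|\le Ct_1}\omega$. This is less than $1$ for small $t_1$. Hence the Cauchy problem for (5), with $L^1$ data and $L^1$ forcing, has a unique solution for which $\omega y$ is integrable on strips of finite height. This defines the semigroup in (c), and Duhamel's formula holds.

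For $\operatorname{Re}\nu\ge0$, outgoing modes correspond exactly to nonzero bounded solutions of
$$\hat y_i(x)=\int_{x_i^\infty}^xe^{-\nu(\tau_i(x)-\tau_i(x'))}(B\hat y)_i(x')\,dx'. \tag{6}$$

Given $\varepsilon>0$, strict hyperbolicity lets us choose $R$ and $c_{ij}\in C^1_c(-R,R)$, with $c_{ii}=0$, such that
$$B^\varepsilon_{ij}:=c_{ij}(\mu_i-\mu_j),\qquad\|B-B^\varepsilon\|_{L^1}\le\varepsilon,\qquad\int_{|x|>R}\omega\le\varepsilon^2. \tag{7}$$
Constants that depend on this choice are written $C_\varepsilon$. Let $\phi_\eta$ denote convolution in $t$ with a smooth probability density supported in $(0,\eta)$.

**Lemma 3 (smoothing).** *Suppose $\|\rho\|_*+\|y\|_*<\infty$ and $F=\partial_t\rho+\partial_xy$ is a finite vector measure on $\mathbb R^2$. Put $H_i=\sum_jc_{ij}(\mu_iy_j-\rho_j)$. Then, uniformly in $\eta$,*
$$\|\partial_t\mathcal G\phi_\eta H\|_*\le C_\varepsilon(\|y\|_*+\|F\|).$$

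*Proof.* Replace $\rho,y,F,H$ by their mollifications. We have $\partial_tH_i=\sum_jc_{ij}(\mathcal L_iy_j-F_j)$. Hence $w_i=\partial_t(\mathcal GH)_i-\sum_jc_{ij}y_j$ vanishes upstream of $[-R,R]$ and solves
$$\mathcal L_iw_i=-\sum_j(c_{ij}'y_j+c_{ij}F_j).$$
In the coordinates $(t-\tau_i(x),x)$ the operator $\mathcal L_i$ is $\partial_x$. So $\|w_i\|_*$ is at most the mass of the right side. ∎

Take $y=\mathcal GF$ and $\rho_j=\mu_jy_j$, so that $H=B^\varepsilon y$. Since the bound in the lemma is uniform in the mollifier, we obtain
$$\|(1-\phi_\eta)\,\mathcal GB^\varepsilon\mathcal GF\|_*\le C_\varepsilon\eta\|F\|_{L^1}. \tag{8}$$

Let $\mathcal X=L^2\big(\omega\,dx;L^1(\mathbb R_+;\mathbb C^n)\big)$, with functions extended by zero for $t<0$. Then $\|\omega y\|_{L^1}\le C\|y\|_{\mathcal X}\le C\|y\|_*$. Thus $K=\mathcal GB$ is bounded on $\mathcal X$, and $\|Ky\|_*\le C\|y\|_{\mathcal X}$.

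**Proposition 4.** *If (a) holds, then for all $y\in\mathcal X$ and $T>0$,*
$$\|1_{t<T}\,y\|_{\mathcal X}\le C\|1_{t<T}(y-Ky)\|_{\mathcal X}.$$

*Proof.* It suffices to show that $I-K$ is invertible. Its inverse then commutes with time delays. It therefore preserves the property of vanishing for $t<T$, and the estimate follows.

By (7) and (8), $\|(1-\phi_\eta)K^2\|\le C\varepsilon+C_\varepsilon\eta$. Since $\phi_\eta$ commutes with $K$, we can fix $\eta$ so that the square of $(1-\phi_\eta)K$ has norm less than $1/2$.

The remaining part has the form
$$(\phi_\eta Ky)(\cdot,x)=\int k(x,x')*y(\cdot,x')\,\omega(x')\,dx',$$
where $k$ is bounded and measurable with values in $L^1(\mathbb R_+)^{n\times n}$. The norm of such a kernel in $L^2(\omega\otimes\omega;L^1)$ dominates the operator norm, and finite sums of product kernels are dense in that space. Hence $K=K_1+K_2$, where $\|K_1^2\|<1$ and
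$$K_2y=\sum_{a=1}^m\alpha_a(x)\,\kappa_a*W_ay,\qquad W_ay=\int\beta_a(x)\cdot y(\cdot,x)\,\omega\,dx,$$
with $\alpha_a,\beta_a\in L^2(\omega)^n$ and $\kappa_a\in L^1(\mathbb R_+)$.

The operator $I-K_1$ is invertible and commutes with time convolutions. Put $w_a=(I-K_1)^{-1}(\alpha_a\kappa_a)$ and $\Gamma_{ab}=W_aw_b\in L^1(\mathbb R_+)$. The equation $(I-K)y=F$ is equivalent to
$$y=(I-K_1)^{-1}F+\sum_aw_a*\theta_a,\qquad \theta-\Gamma*\theta=W(I-K_1)^{-1}F.$$
By the Paley–Wiener theorem [GLS, Ch. 2, Thm. 4.1], the map $\theta\mapsto\theta-\Gamma*\theta$ is invertible on $L^1(\mathbb R_+)^m$ provided $\det(I-\hat\Gamma(\nu))\neq0$ for $\operatorname{Re}\nu\ge0$. Here the hat denotes the Laplace transform.

Suppose that $\hat\Gamma(\nu)\xi=\xi\ne0$ with $\operatorname{Re}\nu\ge0$, and put $w=\sum_a\xi_aw_a$. Then
$$(I-K)w=\sum_a\alpha_a\big(\xi_a\kappa_a-\kappa_a*(\Gamma\xi)_a\big),$$
whose Laplace transform vanishes at $\nu$. So $\hat w(\nu,\cdot)\in L^2(\omega)$ solves (6), and is therefore bounded. It is nonzero because $\widehat{Ww}(\nu)=\xi$. This contradicts (a). ∎

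**Proposition 5.** *(c) implies (a).*

*Proof.* Let $\hat y\neq0$ be a bounded solution of (6). If $\operatorname{Re}\nu>0$, then (6) gives $\hat y\in L^1$, and $e^{\nu t}\hat y$ contradicts (c).

Let $\operatorname{Re}\nu=0$. Then $\big||\hat y_i|'\big|\le C\omega|\hat y|$. So each $|\hat y_i|$ has limits at $\pm\infty$, and $\inf|\hat y|>0$ by Gronwall's lemma. Hence some $|\hat y_i|$ with $\bar\lambda_i>0$ has a positive limit at $+\infty$.

Fix a nonzero $\chi\in C^1_c(0,1)$ and put
$$y_i=\chi_i\,e^{\nu t}\hat y_i(x),\qquad \chi_i=\chi\big((t-\tau_i(x))/T\big).$$
This solves (5) with forcing $F_i=\sum_jB_{ij}(\chi_i-\chi_j)e^{\nu t}\hat y_j$. As $T\to\infty$,
$$\|F\|_{L^1}\le C\int\omega(x)\min(|x|,T)\,dx=o(T).$$
At $t=0$, the component $y_i$ is supported in $\{|x|\le CT\}$ on the upstream half-line, where $\hat y_i\to0$. So $\|y(0)\|_{L^1}=o(T)$. On the other hand, $\|y(T)\|_{L^1}\ge cT$ for some $c>0$. By Duhamel's formula this contradicts (c). ∎

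## 3. Balance laws for the difference of two solutions

### Currents

Let $\Pi=(0,T)\times\mathbb R$. A *current* is a pair $X=(\rho,J)$ of measures on $\Pi$ with $\rho=\rho_t\,dt$ and $|J|\le C|\rho|$. Put
$$\operatorname{div}X=\partial_t\rho+\partial_xJ,\qquad\|X\|=\operatorname*{ess\,sup}_t\|\rho_t\|+|\operatorname{div}X|(\Pi).$$
This quantity is lower semicontinuous under distributional convergence.

If $\rho\ge0$ has initial value $\rho_0$, mass balance gives
$$\|X\|\le2\|\rho_0\|+3\|(\operatorname{div}X)_+\|. \tag{9}$$
If $\rho\ge0$ and $J=s\rho$, where $s$ has a fixed sign and $|s|\ge c>0$, then for every interval $E$,
$$\rho\big((0,T)\times E\big)\le C|E|\,\|X\|. \tag{10}$$
To see this, test $\operatorname{div}X$ with $x\mapsto|E\cap(-\infty,x)|$.

**Lemma 6.** *Let $X=(\rho,J)$ be a current whose components are bounded functions that are BV in $x$ for a.e. $t$. Let $Y=(m,sm)$ be a current. Then*
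$$\Big|\int_\Pi\big(J(t,x-)-s\,\rho(t,x-)\big)\,dm\Big|\le2\|X\|\,\|Y\|.$$

*Proof.* For smooth currents $X$ and $\tilde X=(\tilde\rho,\tilde J)$, differentiate $\iint_{x<x'}\rho(t,x)\tilde\rho(t,x')\,dx\,dx'$ in time. This gives
$$\Big|\iint(J\tilde\rho-\rho\tilde J)\Big|\le2\|X\|\|\tilde X\|.$$
By mollification, the same holds for currents whose components are bounded functions. Take $\tilde X$ to be the convolution of $Y$ in $x$ with a probability density supported in $(-\eta,0)$, and let $\eta\to0$. ∎

### Hugoniot coordinates

Let $S_k(\sigma)u$ be the $k$-th Hugoniot curve through $u$. For a GNL field, normalize $D\lambda_k\,r_k=1$ and parametrize so that $\lambda_k(S_k(\sigma)u)=\lambda_k(u)+\sigma$. The jump speed is then $\lambda_k(u)+\sigma/2+O(\sigma^2)$, and admissible jumps have $\sigma<0$. For an LD field, put $S_k(\sigma)=\exp(\sigma r_k)$. In both cases $S_k(-\sigma)=S_k(\sigma)^{-1}$.

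Following [BLY], for nearby states $u,v$ define $q=q(u,v)$ by
$$v=S_n(q_n)\circ\cdots\circ S_1(q_1)\,u.$$
Let $\Lambda_i(u,v)$ be the speed of the $i$-th jump in this chain. These functions are smooth, $\Lambda_i(u,u)=\lambda_i(u)$, and $q_i=l_i(u)(v-u)+O(|v-u|^2)$.

Fix $u$ and consider a jump from $v^-$ to $v^+=S_k(\sigma)v^-$, with speed $s$. All states are assumed close to one point of $\mathcal K$. Put
$$q^\pm=q(u,v^\pm),\qquad a_i^\pm=\Lambda_i(u,v^\pm)-s,\qquad\hat q=\sum_{j\ne k}|q_j^-|,$$
$$\Delta_i=a_i^+q_i^+-a_i^-q_i^-,\qquad\Delta_i^*=a_i^+|q_i^+|-a_i^-|q_i^-|.$$
Let $Q=q_k^-(q_k^-+\sigma)$ if the $k$-th field is GNL, and $Q=0$ if it is LD.

**Lemma 7.**

1. *$|\Delta_i|\le C|\sigma|(\hat q+|Q|)$ for all $i$.*
2. *In the GNL case, $a_k^-q_k^-=-\beta Q+O(\hat q)$ with $\beta\in[\frac14,1]$.*
3. *If $i\ne k$ or $Q\ge0$, then $|\Delta_i^*|\le C|\sigma|(\hat q+|Q|)$.*
4. *If $Q<0$, then $|Q|\le\sigma^2$ and $\Delta_k^*=\beta'\operatorname{sgn}(\sigma)|Q|+O(|\sigma|\hat q)$ with $\beta'\in[\frac12,2]$.*

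*Proof.* Write $\theta=q_k^-$, and regard $q^+,a^\pm,\Delta$ as smooth functions of $(u,q^-,\sigma)$.

First let $\hat q=0$. In the LD case all three states lie on one contact curve, so $a_k^\pm=0$ and $\Delta=0$. In the GNL case there are two special configurations.

* If $\theta=0$, then $v^-=u$. So $q^-=0$, $q_j^+=0$ for $j\neq k$, and $a_k^+=0$.
* If $\theta+\sigma=0$, then $v^+=u$. So $q^+=0$ and $a_k^-=0$.

Thus $\Delta_i$ vanishes on the three lines $\sigma=0$, $\theta=0$ and $\theta+\sigma=0$, and is therefore $O(|\sigma Q|)$. For general $q^-$ we still have $\Delta_i=0$ at $\sigma=0$. Restoring the other components of $q^-$ therefore changes $\Delta_i$ by $O(|\sigma|\hat q)$. This proves 1.

In the GNL case, the same vanishing properties and a first-order expansion give
$$a_k^-=-\beta_1(\theta+\sigma)+O(\hat q),\qquad a_k^+=-\beta_2\theta+O(\hat q),\qquad q_k^+=\beta_3(\theta+\sigma)+O(\hat q), \tag{11}$$
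with $\beta_1,\beta_2$ close to $1/2$ and $\beta_3$ close to $1$. This proves 2.

If $a_i^+a_i^-\ge0$ or $q_i^+q_i^-\ge0$, then $|\Delta_i^*|\le|\Delta_i|$. This covers all $i\ne k$. It remains to treat $i=k$ when $q_k^+q_k^-<0$ or $Q<0$. In either case $|q_k^\pm|\le C|\sigma|$.

For an LD field, $a_k^\pm=O(\hat q)$, which finishes the proof. For a GNL field, (11) gives
$$\Delta_k^*=-\beta_2\beta_3\,\theta|\theta+\sigma|+\beta_1(\theta+\sigma)|\theta|+O(|\sigma|\hat q).$$
If $Q<0$, this is 4. If $Q\ge0$ and $q_k^+\theta<0$, the last relation in (11) forces $|\theta+\sigma|\le C\hat q$. Then $\Delta_k^*=O(|\sigma|\hat q)$, which completes 3. ∎

Exchanging $u$ and $v$ replaces $q$ by $-q$ and reverses the order of composition. The proof did not use that order, so the lemma applies equally to jumps of $u$.

For two functions $u,v$ on $\Pi$, define
$$X_i=(q_i,\Lambda_iq_i),\qquad X_i^*=(|q_i|,\Lambda_i|q_i|),\qquad N(u,v)=\sum_i\big(\|X_i\|+\|X_i^*\|\big).$$
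For solutions uniformly close to $\bar u$ with $u(0)-v(0)\in L^1$, $N$ is finite. By (10),
$$\|1_\Pi\, q\|_*\le CN. \tag{12}$$

### Wave measures

We use the structure theorem, the chain rule and the slicing theory for BV functions [AFP, Ch. 3]. Write $\tilde D$ for the diffuse part of a derivative. For a solution $v$ uniformly close to $\bar u$, put
$$m_k=|l_k(v)\tilde D_tv|+\sum_{k\text{-jumps of }v(t)}|s\sigma|\,\delta_x\,dt.$$
At a jump, $s$ and $\sigma$ are its speed and strength. Off the jump set we put $s=\lambda_k(v)$ and $\sigma=0$. The measure $\sum_km_k$ is comparable to $|D_tv|$. Define
$$Y_k=(m_k,sm_k),\qquad M(v)=\sup_{0\le t\le T}\|v(t)-\bar u\|_{BV}+\sum_k\|Y_k\|\in[0,\infty].$$
By (10),
$$|D_tv|\big((0,T)\times E\big)\le C|E|\,M(v). \tag{13}$$

**Lemma 8.** *Let $v$ be uniformly close to $\bar u$, and a solution on $[0,T]\times I$ for every bounded $I$. Suppose $N(v,v(\cdot+h))\le\kappa h$ on $(0,T-h)\times\mathbb R$ for all small $h>0$. Then $t\mapsto v(t)$ is $C\kappa$-Lipschitz in $L^1$, and*
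$$M(v)\le C\big(\kappa+\|v(0)-\bar u\|_{L^\infty}\big).$$

*Proof.* The Lipschitz bound is immediate. By (1), the distribution $f(v(t))_x-g(\cdot,v(t))$ then has mass at most $C\kappa$ for each $t$.

Hence $w=f(v(t))-f(\bar u)$ satisfies $|D_xw|\le C\omega|w|\,dx$ plus a measure of mass $C\kappa$. Its limit at $-\infty$ does not depend on $t$. Gronwall's lemma bounds $\sup|w|$, and then $\mathrm{TV}(w)$, by $C(\kappa+\|v(0)-\bar u\|_{L^\infty})$. The same bound holds for $\|v(t)-\bar u\|_{BV}$, because $v-\bar u$ is a smooth function of $(\bar u,w)$ that vanishes at $w=0$.

It remains to prove that $h^{-1}X_k^*(v,v(\cdot+h))\to Y_k$ in distributions, since then $\|Y_k\|\le\kappa$. By slicing and dominated convergence, it suffices to work with $U=v(\cdot,x)\in BV(0,T)$ for a.e. $x$.

Write $DU=\vartheta|DU|$ and $q_k(a,b)=\ell_k(a,b)(b-a)$, where $\ell_k$ is continuous and $\ell_k(a,a)=l_k(a)$. Let $\vartheta_{t,h}$ be the $|DU|$-average of $\vartheta$ on $(t,t+h]$. For a test function $\varphi$, Fubini's theorem gives
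$$\frac1h\int\varphi\,|q_k(U(t),U(t+h))|\,dt=\int\frac1h\int_{r-h}^r\varphi(t)\,\big|\ell_k(U(t),U(t+h))\,\vartheta_{t,h}\big|\,dt\;d|DU|(r).$$
By the differentiation theorem for measures on the line, this tends to
$$\int\varphi(r)\,|\ell_k(U(r-),U(r+))\,\vartheta(r)|\;d|DU|(r).$$
This is the slice of $m_k$, because $|dx|=|s|\,dt$ along a jump curve. Inserting the factor $\Lambda_k$ gives the slice of $sm_k$. ∎

**Proposition 9.** *Let $u,v$ be solutions on $\Pi$ with $M(u),M(v)\le\delta$, where $\delta$ is small. Suppose $u(0)-v(0)\in L^1$, and that the two jump sets meet in an $\mathcal H^1$-null set. Then there is a measure $\mathfrak e\ge0$ with $\|\mathfrak e\|\le C\delta N(u,v)$ such that*
$$\Big|\operatorname{div}X_i-\sum_jb_{ij}q_j\Big|\le\mathfrak e,\qquad\operatorname{div}X_i^*\le C\omega|q|+\mathfrak e. \tag{14}$$

*Proof.* Put $\mathfrak e_v=\sum_k(\hat q+|Q|)\,m_k$, using the wave measures of $v$, and define $\mathfrak e_u$ symmetrically. We take $\mathfrak e=C(\mathfrak e_u+\mathfrak e_v+\delta\omega|q|)$.

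*Step 1: proof of (14).* On a jump curve of $v$, the measures $\operatorname{div}X_i$ and $\operatorname{div}X_i^*$ equal $\Delta_i\,dt$ and $\Delta_i^*\,dt$. So (14) there follows from Lemma 7 and the admissibility condition $\sigma<0$. Jumps of $u$ are treated symmetrically.

Off the jump set, write $\tilde D_tv=\sum_k\vartheta_kr_k(v)$, so that $|\vartheta_k|\le m_k$. By (1), $\tilde D_xv=Df(v)^{-1}(g(x,v)-\tilde D_tv)$. By the chain rule, $v$ contributes to the diffuse part of $\operatorname{div}X_i$ the measure
$$D_v(\Lambda_iq_i)\,Df(v)^{-1}g(x,v)-\sum_k\frac{\vartheta_k}{\lambda_k(v)}\big[D_v(\Lambda_iq_i)-\lambda_k(v)D_vq_i\big]r_k(v).$$
The bracket applied to $r_k(v)$ is $\partial_\sigma\Delta_i$ at $\sigma=0$. By Lemma 7(1), the sum is bounded by $C\mathfrak e_v$. The same holds for $u$.

The two terms containing $g$ add up to the derivative $Z_i$ of $\Lambda_iq_i$ along the system
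$$u'=Df(u)^{-1}g(x,u),\qquad v'=Df(v)^{-1}g(x,v).$$
Here $u'=O(\omega)$ and $v'-u'=O(\omega|q|)$. Also, $\Lambda_iq_i-l_i(u)(f(v)-f(u))$ is smooth and vanishes to second order on $u=v$. Therefore
$$Z_i=(Dl_i(u)u')\big(f(v)-f(u)\big)+l_i(u)\big(g(x,v)-g(x,u)\big)+O(\omega|q|^2)=\sum_jb_{ij}q_j+O(\delta\omega|q|).$$
Finally, $\tilde Dq_i$ vanishes on $\{q_i=0\}$. So the diffuse part of $\operatorname{div}X_i^*$ is $\operatorname{sgn}(q_i)$ times that of $\operatorname{div}X_i$. This proves (14).

*Step 2: the mass of $\mathfrak e$.* By (12), $\iint\omega|q|\le CN$. Fix $k$, and recall that $\|Y_k\|\le\delta$.

For $j\ne k$, the difference $\Lambda_j-s$ has a fixed sign and is bounded away from zero. Lemma 6 applied to $X_j^*$ and $Y_k$ gives
$$\int\hat q\,dm_k\le C\delta N.$$
If the field is GNL, Lemma 6 applied to $X_k$ and $Y_k$, together with Lemma 7(2), gives
$$\Big|\int\beta Q\,dm_k\Big|\le C\delta N.$$
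The set $\{Q<0\}$ consists of jump points, where $dm_k=|s\sigma|\,dt$ and $|\sigma|\le C\delta$. So Lemma 7(4) gives
$$\int_{Q<0}|Q|\,dm_k\le C\delta\,|\operatorname{div}X_k^*|(\Pi)+C\int\hat q\,dm_k\le C\delta N.$$
These three bounds give $\|\mathfrak e_v\|\le C\delta N$. The bound for $\mathfrak e_u$ is symmetric. ∎

## 4. The a priori estimate for large sources

**Proposition 10.** *Assume (a). There are $\delta_0,L_0>0$, independent of $T$, such that any two solutions on $\Pi$ with $M(u),M(v)\le\delta_0$ satisfy*
$$N(u,v)\le L_0\|u(0)-v(0)\|_{L^1}.$$

*Proof.* Let $M(u),M(v)\le\delta$ and $d_0=\|u(0)-v(0)\|_{L^1}<\infty$.

Jumps have nonzero speed, and almost every vertical line meets each jump set in a countable set. By Fubini's theorem, for a.e. $h$ the jump sets of $u$ and $v(\cdot+h)$ meet in an $\mathcal H^1$-null set. Since $N$ is lower semicontinuous, we may assume that Proposition 9 applies. Then (9) and (14) give
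$$N\le Cd_0+C\iint_\Pi\omega|q|+C\delta N. \tag{15}$$
We must bound the middle term.

*Step 1: a regular comparison function.* Put $\rho_i=e_iq_i$ and $y_i=\Lambda_i\rho_i$ in $\Pi$, and extend both by zero. Let $F=\partial_t\rho+\partial_xy$ on $\mathbb R^2$. Then $\|\rho\|_*+\|y\|_*+\|F\|\le CN$. Since $\mu_i\Lambda_i=1+O(\delta)$, (14) gives
$$|F-By|(\Pi)\le C\delta N. \tag{16}$$

Fix $\varepsilon$, and take $c_{ij}$, $R$ and $H$ as in (7) and Lemma 3. Here $H_i=\sum_jc_{ij}(\mu_i-1/\Lambda_j)y_j$. For $\eta$ small enough,
$$\|\phi_\eta H-By\|_{L^1}\le(C\varepsilon+C_\varepsilon\delta)N. \tag{17}$$
Put $\psi=\mathcal G\phi_\eta H$. This function is Lipschitz and vanishes for $t\le0$. Each $\psi_i$ vanishes upstream of $[-R,R]$. By Lemma 3,
$$\|\psi\|_{L^\infty}\le\|\partial_t\psi\|_*\le C_\varepsilon N.$$
By (13), the measure
$$\mathfrak r=\delta|\partial_t\psi|+|\psi|\,(|D_tu|+|D_tv|)$$
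therefore has mass at most $C_\varepsilon\delta N$ on $(0,T)\times(-R,R)$.

*Step 2: an entropy inequality for $y-\psi$.* Fix $i$ and put $\gamma=(y_i-\psi_i)/\Lambda_i$. In $\Pi$,
$$\Theta:=\partial_t\gamma+\partial_x(\Lambda_i\gamma)=F_i-\phi_\eta H_i-\partial_t\big((1/\Lambda_i-\mu_i)\psi_i\big).$$
The last term is bounded by $C\mathfrak r$. We claim that
$$\partial_t|\gamma|+\partial_x(\Lambda_i|\gamma|)\le|\Theta|+C\mathfrak e+C\mathfrak r. \tag{18}$$

The diffuse part of the left side is $\operatorname{sgn}\gamma$ times that of $\Theta$. On a jump with speed $s$, put $a^\pm=\Lambda_i^\pm-s$. There the left side has density $a^+|\gamma^+|-a^-|\gamma^-|$ with respect to $dt$.

* If $a^+a^-\ge0$, this density is at most $|a^+\gamma^+-a^-\gamma^-|$, which is the density of $|\Theta|$.
* If $a^+a^-<0$, then $|a^+|+|a^-|=|\Lambda_i^+-\Lambda_i^-|$. So the density is at most $e_i\Delta_i^*+C|\psi_i|\,|\Lambda_i^+-\Lambda_i^-|$. The first term is controlled by $\mathfrak e$, by (14). The second is controlled by $\mathfrak r$, because $|s|$ is bounded below.

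This proves (18).

*Step 3: conclusion.* For $|x|<R$, integrate (18) over the part of $\Pi$ upstream of $x$. Using (16) and (17), we get for a.e. such $x$
$$\int_0^T|y_i-\psi_i|(t,x)\,dt\le Cd_0+(C\varepsilon+C_\varepsilon\delta)N.$$
By (17), the same bound holds with $Ky=\mathcal GBy$ in place of $\psi$. For $|x|>R$ we use $\|y-Ky\|_*\le CN$ and $\int_{|x|>R}\omega\le\varepsilon^2$. Hence
$$\|1_{t<T}(y-Ky)\|_{\mathcal X}\le Cd_0+(C\varepsilon+C_\varepsilon\delta)N.$$
By Proposition 4, $\iint_\Pi\omega|q|$ obeys a bound of the same form. So (15) becomes
$$N\le Cd_0+(C\varepsilon+C_\varepsilon\delta)N.$$
Choose $\varepsilon$, and then $\delta=\delta_0$, so that the last coefficient is at most $1/2$. Since $N<\infty$, the result follows. ∎

## 5. Local theory

This section does not use (a). Let $\hat\lambda$ exceed the modulus of every characteristic speed. For an interval $I=(a,b)$, put $I(t)=(a+\hat\lambda t,\,b-\hat\lambda t)$.

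### What we use from [GMS]

There is $\eta_0>0$ with the following property. Let $u^*\in\mathcal K$, and let $I$ be an interval with $\int_I\omega\le\eta_0$. Then the system with source $1_Ig$ has a Lipschitz semigroup $P^I$ of weak solutions, whose domain contains all $w\in u^*+L^1$ with $\mathrm{TV}(w)\le\eta_0$ [GMS, Thm. 6, Rem. 3]. The constants depend only on local bounds for $f$ and its eigenstructure and on $\|\omega\|_{L^1}$, so they are uniform in $u^*$ and $I$. The semigroup has the following properties.

**(F1)** [GMS, Lemmas 6–7, Rem. 4.] For every interval $E$,
$$\|P^I_tw-P^I_t\tilde w\|_{L^1(E(t))}\le C\|w-\tilde w\|_{L^1(E)}.$$
For every Lipschitz curve $w(t)$ in the domain,
$$\|w(t)-P_t^Iw(0)\|_{L^1(E(t))}\le C\int_0^t\liminf_{h\downarrow0}\frac1h\|w(\tau+h)-P^I_hw(\tau)\|_{L^1(E(\tau+h))}\,d\tau.$$

**(F2)** [GMS, Thm. 7.] Let $U^\sharp$ be the Lax solution of the homogeneous Riemann problem at $\xi$ with data $w(\xi\pm)$. Then
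$$\int_{|x-\xi|<\hat\lambda h}|P_h^Iw-U^\sharp(h)|\,dx=o(h).$$
Let $\xi\in E\subset I$, and let $U^\flat$ solve $U_t+Df(w(\xi))U_x=g(x,w(\xi))$ with $U(0)=w$. Then
$$\|P^I_hw-U^\flat(h)\|_{L^1(E(h))}\le Ch\Big(\mathrm{TV}(w;E)+\int_E\omega\Big)^2.$$

**(F3)** [GMS, §3; AGG.] Trajectories are $L^1_{loc}$ limits of piecewise constant front tracking approximations. First the accuracy $\varepsilon$ tends to zero, and then the mesh $d$ tends to zero along a fixed sequence. Each approximation has finitely many fronts, of four kinds:

* admissible shocks and contacts, with speed error at most $\varepsilon$;
* rarefaction fronts, with strength and speed error at most $\varepsilon$;
* non-physical fronts, with a fixed positive speed and total strength at most $\varepsilon$;
* zero waves $u^+=\Phi_j(u^-)$ at the points $x=jd$, with strength $\omega_j=\int_{jd}^{(j+1)d}1_I\,\omega$.

The map $\Phi_j-\mathrm{id}$ has sup norm and Lipschitz constant at most $C\omega_j$ [GMS, Lemma 2].

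Glimm's estimates hold. With $\eta=\mathrm{TV}(w)+\int_I\omega$, the total variation and total wave strength stay below $C\eta$. At each interaction, the total strength of each family increases by at most $C$ times the product of the two incoming strengths. These products sum to at most $C\eta^2$.

### Consequences

**Lemma 11.** *If $\eta_0$ is small enough and $w,\tilde w\in u^*+L^1$ have total variation at most $\eta_0$, then $N(P^I_\cdot w,P^I_\cdot\tilde w)\le C\|w-\tilde w\|_{L^1}$.*

*Proof.* Let $u,v$ be front tracking approximations of the two trajectories, with the same $\varepsilon$ and $d$. After an arbitrarily small time shift of $v$, their non-vertical fronts do not overlap.

For $v$, and likewise for $u$, put $m_k=\sum_{k\text{-fronts}}|\sigma|\,\delta_x\,dt$ and $Y_k=(m_k,sm_k)$, where $s$ is the speed of the front. The divergence of $Y_k$ is a sum of point masses at the interactions. By (F3) and (9), $\|Y_k\|\le C\eta_0$.

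We bound $|\operatorname{div}X_i|$ and $(\operatorname{div}X_i^*)_+$ front by front.

*Physical fronts.* Replacing a front by the exact Hugoniot jump with its exact speed changes $\Delta_i$ and $\Delta_i^*$ by $O(\varepsilon|\sigma|)$, and changes $a_k^-$ by $O(\varepsilon)$. For a rarefaction front with $Q<0$, we have $|Q|\le\sigma^2\le C\varepsilon|\sigma|$. So Lemma 7 bounds the total contribution by $C(\|\mathfrak e_u\|+\|\mathfrak e_v\|)+C\varepsilon T$, with $\mathfrak e_u,\mathfrak e_v$ defined as before. Step 2 of Proposition 9 estimates these measures using only Lemmas 6 and 7 and the bounds on $\|Y_k\|$ and $|\sigma|$. It gives
$$\|\mathfrak e_u\|+\|\mathfrak e_v\|\le C\eta_0N+C\varepsilon T.$$

*Non-physical fronts.* These contribute at most $C\varepsilon T$.

*Zero waves.* The quantity $\Lambda_iq_i$ is a smooth covector applied to $v-u$. Its jump at $x=jd$ is therefore at most $C\omega_j|q(t,jd-)|$. The same holds for $\Lambda_i|q_i|$, because $\Lambda_i$ has a fixed sign. By (10), these fronts contribute at most $C\eta_0N$.

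By (9),
$$N\le C\|u(0)-v(0)\|_{L^1}+C\eta_0N+C\varepsilon T.$$
Absorb the middle term and pass to the limit by lower semicontinuity. ∎

For a bounded interval $I$, let $u^*$ be the value of $\bar u$ at its midpoint. Let $w^I$ equal $w$ on $I$ and $u^*$ elsewhere. Then
$$\mathrm{TV}(w^I)\le C\Big(\|w-\bar u\|_{BV(I)}+\int_I\omega\Big).$$
Fix $\delta_*>0$ such that, for all sufficiently small $\ell$, the conditions $|I|\le\ell$ and $\|w-\bar u\|_{BV(I)}\le\delta_*$ imply $\mathrm{TV}(w^I)+\int_I\omega\le\eta_0$.

**Lemma 12 (uniqueness).** *Let $I$ be open with $|I|\le\ell$. Let $u$ be a solution on $[0,T]\times I$ with $\|u(t)-\bar u\|_{BV(I)}\le\delta_*$ for all $t$. Then $u(t)=P_t^I(u(0)^I)$ on $I(t)$.*

*Proof.* We adapt [BGu, BD]. Let $E\Subset I$. By (F1) with $w(t)=u(t)^I$, it suffices to show that the integrand there vanishes for a.e. $\tau$. Almost every $\tau$ has the following two properties.

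* Every point $(\tau,\xi)$ is a point of approximate continuity or an admissible approximate jump of $u$. This holds because the exceptional set is $\mathcal H^1$-null.
* $\tau$ is a Lebesgue point of $W_{\alpha\beta}(t)=\mathrm{TV}(u(t);(\alpha,\beta))$ for all rational $\alpha<\beta$ in $I$.

Fix such a $\tau$. The rescalings $u(\tau+ht,\xi+hx)$ are uniformly Lipschitz in $t$ with values in $L^1_{loc}$. They therefore converge to the blow-up limit at each fixed $t$. Hence, for every $\xi$,
$$\int_{|x-\xi|<\hat\lambda h}|u(\tau+h)-U^\sharp(h)|\,dx=o(h). \tag{19}$$

Given $\varepsilon>0$, partition $E(\tau)$ by finitely many points $x_j$, including its endpoints, so that each $E_j=(x_{j-1},x_j)$ satisfies
$$\mathrm{TV}(u(\tau);E_j)+\int_{E_j}\omega\le\varepsilon.$$
Choose $\xi_j\in E_j$. Choose also a rational interval $(\alpha,\beta)\supset\overline{E_j}$ such that $W_{\alpha\beta}(\tau)$ exceeds the sum of the jumps of $u(\tau)$ at $x_{j-1}$ and $x_j$ by at most $2\varepsilon$.

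By (19) and lower semicontinuity, the variation of $u(\tau+h)$ on $\{|x-x_j|<\hat\lambda h\}$ is at least the jump at $x_j$, minus $o(1)$. The same holds at $x_{j-1}$. Therefore
$$\mathrm{TV}\big(u(\tau+h);E_j(h)\big)\le2\varepsilon+|W_{\alpha\beta}(\tau+h)-W_{\alpha\beta}(\tau)|+o(1).$$
Put $u_j=u(\tau,\xi_j)$ and $\varpi(h)=\max_j\sup_{E_j(h)}|u(\tau+h)-u_j|$. The last estimate and $L^1$ continuity give
$$\int_0^h\varpi\le3\varepsilon h+o(h).$$

Let $U_j^\flat$ be the linear solution in (F2) frozen at $u_j$. The difference $u(\tau+\cdot)-U_j^\flat$ has zero initial data and solves a constant coefficient system with right side
$$\big(Df(u_j)u-f(u)\big)_x+g(x,u)-g(x,u_j).$$
At time $\tau+h$, the masses of these measures on the intervals $E_j(h)$ sum to at most $C\varpi(h)$. Integration along characteristics gives
$$\sum_j\|u(\tau+h)-U^\flat_j(h)\|_{L^1(E_j(h))}\le C\varepsilon h+o(h).$$
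Together with (19) and (F2), this bounds the integrand in (F1) by $C\varepsilon$. Let $\varepsilon\to0$. ∎

Iterating Lemma 12 in time proves the uniqueness statement of Theorem 1.

**Proposition 13 (local existence).** *There are $\delta_1,t_0>0$ and $C_1\ge1$ with the following property. If $\varepsilon_0=\|u_0-\bar u\|_{BV}\le\delta_1$, then (1) has a solution on $[0,t_0]\times\mathbb R$ with $u(0)=u_0$ and*
$$M(u)\le C_1\varepsilon_0,\qquad\|u(h)-u_0\|_{L^1}\le C_1\varepsilon_0h.$$

*Proof.* Put $I_j=(j\ell/4,\ j\ell/4+\ell)$ for $j\in\mathbb Z$, and $t_0=\ell/(4\hat\lambda)$. The trajectory $P^{I_j}_t(u_0^{I_j})$ is a solution on $I_j$, since its approximate jumps are admissible by (F2). By (F3), its $BV(I_j)$ distance from $\bar u$ is at most $C(\varepsilon_0+\int_{I_j}\omega)$.

Take $\ell$ and $\delta_1$ small. By Lemma 12, these trajectories agree on the overlaps of the sets $I_j(t)$. They patch together to a function $u$ on $[0,t_0]\times\mathbb R$ that satisfies the hypotheses of Lemma 12 on every interval of length at most $\ell$.

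The measure $\mathcal E=|D_xf(u_0)-g(\cdot,u_0)\,dx|$ has mass at most $C\varepsilon_0$, because $\bar u$ is steady. For small $h$, let $E_j=\{|x-jh|<(1+\hat\lambda)h\}$. Let $w_j$ be the steady solution on $E_j$ with $w_j(jh)=u_0(jh+)$. Gronwall's lemma gives
$$\sup_{E_j}|u_0-w_j|\le C\mathcal E(E_j).$$
Apply Lemma 12 to both $u$ and $w_j$, and use (F1). This gives
$$\int_{|x-jh|<h}|u(h)-u_0|\,dx\le Ch\,\mathcal E(E_j).$$
The $E_j$ have bounded overlap, so $\|u(h)-u_0\|_{L^1}\le C\varepsilon_0h$.

By Lemma 12, both $u$ and $u(\cdot+h)$ coincide on $I_j(t)$ with trajectories of $P^{I_j}$. Summing Lemma 11 over $j$ gives
$$N(u,u(\cdot+h))\le C\|u(h)-u_0\|_{L^1}\le C\varepsilon_0h.$$
Lemma 8 completes the proof. ∎

## 6. Proof of Theorem 1

**(a) ⇒ (b).** We may assume $\delta_0\le\min(\delta_1,\delta_*)$. Let $\varepsilon_0=\|u_0-\bar u\|_{BV}$.

Suppose the local solution extends to $[0,T]$, with $T\ge t_0$ and $M(u)\le\delta_0$. Propositions 10 and 13 give $N(u,u(\cdot+h))\le L_0C_1\varepsilon_0h$. By Lemma 8,
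$$M(u)\le C_2\varepsilon_0,\qquad\|u(t)-u(t')\|_{L^1}\le C_2\varepsilon_0|t-t'|, \tag{20}$$
where $C_2\ge C_1$ does not depend on $T$.

Choose $\delta$ with $(1+C_1)C_2\delta\le\delta_0$, and let $\varepsilon_0\le\delta$. Then (20) holds for $T=t_0$.

If (20) holds for some $T\geq t_0$, restart the solution at time $T-t_0/2$ by Proposition 13. By uniqueness, this extends $u$ to $[0,T+t_0/2]$. The quantity $M$ is subadditive over overlapping time intervals, so on the longer interval
$$M(u)\le(1+C_1)C_2\varepsilon_0\le\delta_0.$$
Hence (20) holds there too. By induction the solution is global and satisfies (3). Proposition 10 and (12) give (4).

**(b) ⇒ (c).** Let $z_0\in C_c^\infty$, and put
$$z^\varepsilon(t)=\frac{P_t(\bar u+\varepsilon z_0)-\bar u}{\varepsilon}.$$
By (3), $P_t\bar u=\bar u$, and the $z^\varepsilon$ are uniformly bounded in BV and uniformly Lipschitz in time. By Helly's theorem, a subsequence converges in $L^1_{loc}$ for each $t$ to a bounded function $z$.

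By Taylor's formula and (H2), $z$ solves (2) with data $z_0$. It belongs to the uniqueness class of Section 2. By (4), $\|z(t)\|_{L^1}\le L\|z_0\|_{L^1}$. Density gives (c).

**(c) ⇒ (a)** is Proposition 5. ∎

## 7. Proof of Theorem 2

Suppose there is an outgoing mode with $\operatorname{Re}\nu\ge0$. In each case we show that it vanishes, which is a contradiction.

**Case 1.** The coefficients $b_{ij}$ are bounded by a multiple of $\|g(x,\cdot)\|_{C^1}$ that depends only on $f$ near $\mathcal K$. So $\|B\|_{L^1}$ is small, and the right side of (6) is a contraction in $L^\infty$.

**Case 2.** All upstream ends coincide. Then (6) is a Volterra equation with an integrable kernel, and Gronwall's lemma gives $\hat y=0$.

**Case 3.** Let $(\rho,v)$ denote the steady flow, and put $c=\sqrt{p'(\rho)}$. Supersonic flows fall under Case 2, so assume $|v|<c$. For regular solutions the system is equivalent to
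$$(a\rho)_t+(a\rho v)_x=0,\qquad v_t+\Big(\frac{v^2}2+\int^\rho\frac{p'(\varrho)}{\varrho}\,d\varrho+\Phi\Big)_x=0.$$
Let $(r,w)$ be the density and velocity components of the mode. With $m=a(vr+\rho w)$ and $b=vw+c^2r/\rho$, the mode equations are
$$m'=-\nu ar,\qquad b'=-\nu w.$$
The acoustic energy flux $J=\operatorname{Re}(m\overline b)$ satisfies
$$J'=-a\,(\operatorname{Re}\nu)\Big(\frac{c^2}\rho|r|^2+2v\operatorname{Re}(r\overline w)+\rho|w|^2\Big).$$
The quadratic form is positive definite because $|v|<c$. So $J$ is nonincreasing.

In terms of the characteristic components $\zeta_\pm=w\pm cr/\rho$,
$$J=\frac{a\rho}{4c}\Big((v+c)^2|\zeta_+|^2-(v-c)^2|\zeta_-|^2\Big).$$
The outgoing conditions are $\zeta_+(-\infty)=0$ and $\zeta_-(+\infty)=0$. They give $J(-\infty)\le0\le J(+\infty)$. Hence $J\equiv0$.

If $\operatorname{Re}\nu>0$, the formula for $J'$ gives $r=w=0$. If $\operatorname{Re}\nu=0$, then $J\equiv0$ forces both $\zeta_+$ and $\zeta_-$ to tend to zero at $-\infty$. But a nonzero mode with imaginary exponent is bounded away from zero, as shown in the proof of Proposition 5. So the mode vanishes.

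**Case 4.** By (H3), the steady velocity $v$ does not vanish. Regular solutions satisfy $S_t+vS_x=0$, where $S$ is the specific entropy. Hence the steady entropy is a constant $\bar S$.

The entropy component $\Sigma$ of the mode solves $\nu\Sigma+v\Sigma'=0$, so $|\Sigma|$ is nonincreasing in the direction of the flow. It is the characteristic component for the speed $v$, so it tends to zero upstream. Therefore $\Sigma\equiv0$. The remaining equations are those of Case 3, with $p=p(\rho,\bar S)$ and $\Phi=0$. ∎
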